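\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title[Cubic forms of threefolds]{The cubic forms of projective threefolds of Picard number at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
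\begin{abstract}
We determine which rational cubic forms in at most three variables are
intersection forms of smooth complex projective threefolds. In two
variables the Hodge index theorem is the only restriction. In three
variables there are exactly two more: a sign condition on the Aronhold
invariants, and an arithmetic condition on the boundary of the allowed
region. We deduce the solution, with rational coefficients, of the
realization problem of Okonek and Van de Ven for compact K\"ahler
threefolds with $b_2\le 3$.
\end{abstract}
\maketitle

All varieties in this paper are defined over $\C$.

Cup product gives a cubic form on the second cohomology of a closed
oriented $6$-manifold. By Wall's classification \cite{Wa}, every rational
cubic form arises in this way from a simply connected manifold. The
realization problem of Okonek and Van de Ven \cite{OV} asks which cubic
forms arise from projective, or compact K\"ahler, threefolds. We solve
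this problem for rational forms in at most three variables.

Let $F$ be a cubic form on a $\Q$-vector space $V$ of dimension $\rho$.
We write the associated trilinear form as a product, so that
$F(\alpha)=\alpha^3$. We say that $F$ satisfies the \emph{index condition}
if there is an $H\in V_\R$ with $H^3>0$ for which the quadratic form
$\alpha\mapsto H\alpha^2$ has signature $(1,\rho-1)$. By the Hodge index
theorem, this holds for the \emph{intersection form} of a smooth
projective threefold $X$, by which we mean the cubic form on $\NS(X)_\Q$.

A ternary cubic has Aronhold invariants $S$ and $T$, of degrees $4$ and
$6$. We normalize them by
\[S=m^4-m,\quad T=1-20m^3-8m^6\qquad\text{for}\quad x^3+y^3+z^3+6mxyz.\]
A change of basis $g$ multiplies them by $(\det g)^4$ and $(\det g)^6$,
so their signs depend only on $F$. Our main result is as follows.

\begin{thm}\label{main}
Let $F$ be a rational cubic form in $\rho\le 3$ variables which satisfies
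the index condition. If $\rho\le2$, then $F$ is the intersection form of a
smooth projective threefold $X$. If $\rho=3$, this is so if and only if
at least one of the following holds:
\begin{enumerate}
\item[(a)] $S>0$;
\item[(b)] $T>0$;
\item[(c)] $S=T=0$;
\item[(d)] $F$ is equivalent over $\Q$ to a form $ax^3+G(y,z)$.
\end{enumerate}
In all these cases $X$ can be chosen simply connected, with
$\HH^2(X,\Q)=\NS(X)_\Q$.
\end{thm}

For example, every nonsingular ternary cubic satisfies the index
condition, but $x^3+y^3+z^3+3xyz$ is not an intersection form. The two
forms
\[x^3+y^3+z^3+6xyz,\qquad x^3+2y^3+4z^3+12xyz\]
have $S=0>T$ and are equivalent over $\R$. Each is a sum of three cubes
over $\C$ in just one way. One of the cubes is rational for the first
form, and none is for the second. So the first form is an intersection
form and the second is not. The version of Theorem~\ref{main} for the whole of
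$\HH^2$ of a compact K\"ahler threefold is Theorem~\ref{kahler} in \S6. We
do not treat the finer problem of realizing a form over $\Z$.

Threefolds with various binary and ternary cubic forms were constructed
in \cite{OV} and by Schmitt \cite{Sc}. Wilson \cite{W1} proposed bounds
for the curvature of the K\"ahler cone as a source of new restrictions,
and showed that these bounds would exclude no further ternary cubic.
Totaro \cite{To} found a quaternary cubic which they would exclude. We
return to the curvature in \S5. For Calabi--Yau threefolds, Wilson
\cite{W2,W3} has studied how the classes of rigid surfaces lie with
respect to the cubic and its Hessian. Our proof of necessity also
proceeds by locating the classes of surfaces. Our threefolds are mostly
finite covers of Pfaffian loci in toric varieties. A Lefschetz theorem
for base-point free linear systems shows that they acquire no new divisor
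classes, and the four squares theorem lets us reach a prescribed rational
form exactly.

\section{A normal form for ternary cubics}

We use the following classical facts (see \cite{Do}, \S10.3). The
discriminant of a ternary cubic is $T^2-64S^3$. One has $(S,T)\neq(0,0)$
exactly when the curve $F=0$ has at worst nodes, that is, when it is
smooth, or irreducible and nodal, or a conic with a transversal line, or
a triangle. If $S=T=0$ and the curve is not a cone, it is a cuspidal
cubic, or a conic with a tangent line. Cones do not satisfy the index
condition.

Let $F$ be a real ternary cubic, and let $H$ be as in the index condition,
with $H^3=1$. The form $-H\alpha^2$ is positive definite on the plane
$H^2\alpha=0$. Choose an orthonormal basis of this plane whose first
vector is a critical point of $F$ on the unit circle. Together with $H$,
it gives coordinates in which
\begin{equation}\label{normal}
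F=h^3-3h(w^2+z^2)+\kappa w^3+3\sigma wz^2+\gamma z^3 .
\end{equation}
For such a form we put
\[\tau=\kappa-\sigma,\qquad \delta=\gamma^2-4\sigma(\tau-\sigma).\]

\begin{lemma}\label{invariants}
The form \eqref{normal} satisfies
\[S=1-\sigma\tau,\qquad T=\delta(\kappa^2-4)+4S(2-\kappa\tau),\qquad
\kappa^2-4=(\tau-\sigma)^2-4S.\]
\end{lemma}
\begin{proof}
Consider any form $G(x,y)-3(\ell_1x+\ell_2y)z^2+\gamma z^3$. Comparing
weights in $z$, we see that $S$ is a multiple of the Hessian of $G$,
evaluated at $(-\ell_2,\ell_1)$. In the same way, $T$ is a linear
combination of $\gamma^2\operatorname{disc}(G)$ and the cubic covariant of
$G$ at that point. The three constants are fixed by $x^3+y^3+z^3$, which
has $T=1$, and $3(x^2-z^2)y$, which has $(S,T)=(1,-8)$. For \eqref{normal}
this gives
\[S=\sigma^2-\kappa\sigma+1,\qquad
T=\gamma^2(\kappa^2-4)+4(\kappa\sigma^3-6\sigma^2+3\kappa\sigma+2-\kappa^2).\]
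The stated formulas follow by expanding.
\end{proof}

\begin{defn}
A rational cubic form is \emph{realized} if it is isomorphic to the
intersection form of a simply connected smooth projective threefold $X$
with $\HH^2(X,\Q)=\NS(X)_\Q$.
\end{defn}

Theorem~\ref{main} is the conjunction of the next two statements.

\begin{thm}\label{necessity}
Let $F$ be the intersection form of a smooth projective threefold $X$ of
Picard number $3$. Suppose that $S\le0$, $T\le 0$ and $(S,T)\ne(0,0)$.
Then $S=0$, and $F$ is equivalent over $\Q$ to a form $ax^3+G(y,z)$, where
the $x$-axis is spanned by the class of a prime divisor on $X$.
\end{thm}

\begin{thm}\label{sufficiency}
Let $F$ be a rational cubic form satisfying the index condition. If
$\rho\le2$, or if $\rho=3$ and one of \textup{(a)--(d)} holds, then $F$ is
realized.
\end{thm}

\section{Some lemmas on volumes and on general divisors}

In this section $X$ is a smooth projective threefold of any Picard number,
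and $H\in\NS(X)_\R$ is ample. Recall that the volume is a continuous
function on $\NS(X)_\R$, positive exactly on the big classes
(\cite{La}, \S2.2). If $E\subset X$ is a prime divisor, then $EH^2>0$, and
the Hodge index theorem on a resolution of $E$ gives
\begin{equation}\label{hodge}
EH\alpha=0\ \Longrightarrow\ E\alpha^2\le0\qquad(\alpha\in\NS(X)_\R).
\end{equation}

\begin{lemma}\label{volume}
Let $P$ be a pseudoeffective class with $PHE\ge0$ for every prime divisor
$E$. Then $\vol(P)\ge P^3$.
\end{lemma}
\begin{proof}
By continuity we may add a small ample class to $P$. After scaling, we may
then assume that $P$ is the class of an effective Cartier divisor $D$, with
$DHE>0$ for all $E$. The space $\HH^2(D,\Oh_D(mD))$ is dual to
$\HH^0(D,\Oh_D(K_X+D-mD))$. The last sheaf is filtered by line bundles on
the reduced components of $D$. For $m\gg0$ these have negative degree
with respect to $H$, hence no sections. So
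$\HH^2(X,\Oh_X((m-1)D))\to\HH^2(X,\Oh_X(mD))$ is surjective for $m\gg0$,
and $h^2(X,\Oh_X(mD))$ is bounded. Riemann--Roch now gives
$h^0(X,\Oh_X(mD))\ge m^3D^3/6-O(m^2)$.
\end{proof}

The next proof uses a Zariski decomposition with respect to the quadratic
form $H\alpha^2$. We construct it by Bauer's method \cite{Ba}.

\begin{prop}\label{psef}
Let $Z\in\NS(X)_\R$ satisfy $Z\alpha^2\ge0$ for all $\alpha\in\NS(X)_\R$.
Then $Z$ is pseudoeffective.
\end{prop}
\begin{proof}
We claim that $\vol(H+Z)\ge H^3$ whenever $H+Z$ is big. Applied to the
positive multiples of $Z$, the claim shows that the set of $t\ge0$ for
which $H+tZ$ is big is closed. It is also open and contains $0$, so it is
$[0,\infty)$, and the proposition follows.

To prove the claim, write $H+Z\equiv\sum_{i=1}^k g_iE_i$, with distinct
prime divisors $E_i$ and real $g_i\ge0$. For $0\le t\le1$, consider the
polyhedron
\[\mathcal N_t=\Big\{n\in\R_{\ge0}^k\;:\;
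\Big(H+tZ-\sum_i n_iE_i\Big)HE_j\ge0\ \text{ for all }j\Big\}.\]
It contains $(tg_i)_i$. Since $E_iHE_j\ge0$ for $i\ne j$, it is closed under
coordinatewise minimum. Hence it has a least element $n(t)$, and
$n_i(t)\le tg_i$. Put
\[P_t=H+tZ-\sum_i n_i(t)E_i\equiv(1-t)H+\sum_i\big(tg_i-n_i(t)\big)E_i.\]
This class is pseudoeffective. It satisfies $P_tHE\ge0$ for every prime
divisor $E$: for the $E_j$ by definition, and for the others by the second
expression. By minimality, $P_tHE_i=0$ if $n_i(t)>0$, and then
$E_iP_t^2\le0$ by \eqref{hodge}.

The pairs $(t,n)$ with $n\in\mathcal N_t$ form a convex polyhedron, so each
$n_i(t)$ is convex and piecewise linear. It is non-negative and vanishes
at $0$, so it is non-decreasing. Thus, away from finitely many $t$,
\[\frac{d}{dt}P_t^3=3ZP_t^2-3\sum_i n_i'(t)\,E_iP_t^2\ge0.\]
Lemma~\ref{volume} gives
$\vol(H+Z)\ge\vol(P_1)\ge P_1^3\ge P_0^3=H^3$.
\end{proof}

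For the constructions we need the following case of the Lefschetz theorem
with large fibres of Goresky and MacPherson. That theorem is used to
control divisor classes in base-point free, non-ample linear systems in
the appendix to the paper \cite{RS} of Ravindra and Srinivas, where the
argument is credited to Fakhruddin.

\begin{thm}\label{lefschetz}
Let $U$ be a smooth connected variety, and $\pi:U\to\P^N$ a morphism, not
necessarily proper, whose fibres have dimension at most $\dim U-4$. Then the
inverse image $U'$ of a general hyperplane is smooth and connected, and
$U'\hookrightarrow U$ induces isomorphisms on $\pi_1$ and on $\HH^2(-,\Z)$.
\end{thm}
\begin{proof}
Smoothness is Bertini's theorem. Let $n=\dim U$, and let $\phi(k)$ be the
dimension of the set of points over which the fibre has dimension $k$. By
\cite{GM}, Part~II, \S1.2, the pair $(U,U')$ is $\hat n$-connected, where
$\hat n=n-1-\sup_k(2k-n+\phi(k))$. Here $2k-n+\phi(k)\le k\le n-4$, so
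$\hat n\ge3$.
\end{proof}

\begin{cor}\label{scalar}
For every $c\in\Q^\times$ there is a smooth projective threefold with the
same $\pi_1$, $b_2$ and Picard number as $X$, whose cubic form on
$\HH^2(-,\Q)$ is isomorphic to $c$ times that of $X$. In particular,
non-zero rational multiples of realized forms are realized.
\end{cor}
\begin{proof}
Modulo cubes, we may take $c$ to be a positive integer. Let $U$ be the
total space of a very ample line bundle $L$ on $X$, and $y$ its tautological
section. Apply Theorem~\ref{lefschetz} to the linear system spanned by
$y^c$ and $\HH^0(X,L^c)$. A general member is a cyclic cover of $X$ of
degree $c$.
\end{proof}

\section{Proof of Theorem~2}

Take $H$ ample with $H^3=1$. Write $F$ as in \eqref{normal}, using a point
where $F$ attains its \emph{minimum} on the unit circle. Then $\kappa\le0$,
and the second derivative test gives $\kappa\le2\sigma$. Since
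$\sigma\tau=1-S\ge1$, we have $\tau\le\sigma<0$. It follows that
$\kappa\tau\ge2\sigma\tau=2-2S$. So Lemma~\ref{invariants} gives
\[T\ge\delta(\kappa^2-4)+8S^2,\qquad\kappa^2-4\ge0.\]
If $\delta\ge0$, this forces $S=T=0$, which is excluded. Therefore
\begin{equation}\label{delta}
\gamma^2<4\sigma(\tau-\sigma),\qquad \tau<\sigma<0 .
\end{equation}

Let $D$ be the class with coordinates $(1,w,z)$. Completing the square, we
find that for $\alpha=(h',w',z')$,
\begin{equation}\label{square}
D\alpha^2=(h'-ww'-zz')^2-\big(Pw'^2+2(w-\sigma)z\,w'z'+Qz'^2\big),
\end{equation}
where
\[P=(w-\sigma)(w-\tau)+S,\qquad Q=z^2-\gamma z+\sigma(\tau-w)+S.\]

\begin{lemma}\label{primes}
Suppose that $D=(1,w,z)$ is proportional to the class of a prime divisor.
Then either $w\ge\sigma$, or $S=0$ and $D=(1,\tau,0)$.
\end{lemma}
\begin{proof}
By \eqref{hodge} and \eqref{square} we have $P\ge0$, $Q\ge0$ and
$PQ\ge(w-\sigma)^2z^2$. Suppose that $w<\sigma$, and put $b=\tau-w$. As
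$S\le0$, we have $0\le P\le(\sigma-w)b$. Hence $b\ge0$ and
$bQ\ge(\sigma-w)z^2$. The last inequality reads
\[\sigma b^2-\gamma bz+(\tau-\sigma)z^2+Sb\ge0.\]
The quadratic part is negative definite by \eqref{delta}, and $Sb\le0$.
So $b=z=0$. Then $Q=S$, whence $S=0$.
\end{proof}

Now let $Z=(1,\tau,0)$. Formula \eqref{square} gives
\[Z\alpha^2=(h'-\tau w')^2-S(w'^2+z'^2)\ge0,\]
so $Z$ is pseudoeffective by Proposition~\ref{psef}. Since $\tau<\sigma$,
it lies outside the closed half-space $w\ge\sigma h$. Hence so does some
prime divisor $E$. The first coordinate of $E$ is $H^2E>0$, so
Lemma~\ref{primes} shows that $S=0$ and that $E$ is proportional to $Z$.

The rational quadratic form $\alpha\mapsto E\alpha^2$ therefore has rank
one. Its kernel $V'$ is a rational plane. It does not contain $E$, because
$Z^3=(1-\tau^2)^2$ and $\tau^2>\sigma\tau=1$. For $\alpha\in V'$ we have
$E^2\alpha=E\alpha^2=0$, and so $F(xE+\alpha)=E^3x^3+F(\alpha)$. This proves
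Theorem~\ref{necessity}.

\section{Proof of Theorem~3}

\subsection{Pfaffian threefolds over toric varieties}\label{toric}

Take a finite list of \emph{weights} $a_1,\dots,a_N\in V$, which span $V$
and lie in an open half-space. They generate a lattice $\Lambda$, and the
torus $\G$ with character group $\Lambda$ acts on $\A^N$ with these weights.
Let $A\in V$ lie in the cone generated by the weights, but not in a cone
generated by fewer than $\rho$ of them. Put
\[\widehat W=\{\xi\in\A^N:\ A\text{ lies in the cone generated by the }a_i
\text{ with }\xi_i\ne0\}.\]
We always assume that $\A^N\setminus\widehat W$ has codimension at least $4$.

Then $W=\widehat W/\G$ is a projective simplicial toric variety of dimension
$n=N-\rho$. Its ample cone is the open cone of classes which define the
same $\widehat W$ as $A$. The ring $\HH^*(W,\Q)$ is the quotient of $\Sym V$ by
the products $\prod_{i\in I}a_i$ for which the subspace
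$\{\xi_i=0,\ i\in I\}$ misses $\widehat W$ (see \cite{CLS}, Chapters~12, 14
and~15). In particular, $\HH^{2k}(W,\Q)=\Sym^kV$ for $k\le3$.

We also assume that $n\ge6$, and put $r=n-3$. The mixed hard Lefschetz
theorem (\cite{Ti}; \cite{Ca}, \S\S2,~4) then says that for ample real
classes $d_4,\dots,d_r$, the pairing
\begin{equation}\label{mixed}
(u,v)\longmapsto\int_W u\,v\,d_4\cdots d_r
\end{equation}
on $\Sym^3V_\R$ is non-degenerate.

In the next lemma we remove the quotient singularities of $W$ by taking a
complete intersection in a vector bundle, as do Kresch and Vistoli
\cite{KV}.

\begin{lemma}\label{pfaffian}
Let $e\ge5$ be odd, and let $x_1,\dots,x_e$ and $d_4,\dots,d_r$ be ample
classes in $V$. Put
\[\theta=\tfrac13\Big(\big(\textstyle\sum x_i\big)^3-\sum x_i^3\Big)\,
d_4\cdots d_r.\]
Then the form $\alpha\mapsto\int_W\alpha^3\theta$ is realized.
\end{lemma}
\begin{proof}
By Corollary~\ref{scalar}, we may multiply all the classes by one integer,
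and so assume that they are classes of very ample line bundles. Choose a
basis $b_1,\dots,b_\rho$ of $\Lambda$ consisting of ample classes, and
$\nu>0$ such that the $\nu b_i$ are classes of very ample line bundles.

Let $O$ be the variety of skew-symmetric $e\times e$ matrices of rank exactly
$e-3$. It has codimension $3$ among the skew-symmetric matrices, and
$\overline O\setminus O$ has codimension $7$ in the closure $\overline O$. Let
$\G$ act on the $(i,j)$ entry with weight $x_i+x_j$, and on the $i$-th factor
of $(\A^4)^\rho$ with weight $b_i$. Put
\[U=\big(\widehat W\times O\times(\A^4\setminus0)^\rho\big)/\G\ \subset\
\overline U=\big(\widehat W\times\overline O\times(\A^4)^\rho\big)/\G.\]
The variety $U$ is smooth, being a bundle over $(\P^3)^\rho$ with fibre
$\widehat W\times O$. This fibre is $2$-connected. For $\widehat W$ this follows
from the codimension of its complement. For $O$ it follows from the
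homotopy sequence, since $O$ is homogeneous under $\GL_e$, with the homotopy
type of $\mathrm U(e)/(\mathrm{Sp}(\frac{e-3}2)\times\mathrm U(3))$. Hence $U$
is simply connected, and pull-back from $W$ identifies $\HH^2(U,\Q)$ with $V$.

Let $f_1,\dots,f_m$ be the following semi-invariant functions: the matrix
entries above the diagonal, the $\nu$-th powers of the coordinates on
$(\A^4)^\rho$, and $r-3$ zero functions, to which we assign the weights
$d_4,\dots,d_r$. Each $f_k$ is a section of the pull-back of a very ample line
bundle $M_k$ on $W$. Together they give a finite morphism $f$ from
$\overline U$ to the total space of $\bigoplus M_k$. Note that $\dim U=m+3$.

Put $U_0=U$, and define $U_k\subset U_{k-1}$ by the equation $f_k=s_k$, where
$s_k\in\HH^0(W,M_k)$ is general. Thus $U_k$ is a general member of the
base-point free system on $U_{k-1}$ spanned by $f_k$ and $\HH^0(W,M_k)$. A
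fibre of the associated morphism lies over one point of $W$, and
$f_1,\dots,f_k$ are constant on it. Since $f$ is finite, this fibre has
dimension at most $m-k=\dim U_{k-1}-4$. So Theorem~\ref{lefschetz} applies at
every step. We conclude that $X=U_m$ is a smooth, connected, simply connected
threefold with $\HH^2(X,\Q)=V$.

The boundary $\overline U\setminus U$ has codimension at least $4$, so the $m$
general equations have no solution on it. Hence $X$ is the inverse image
under $f$ of the section $(s_1,\dots,s_m)$. In particular $X$ is finite over
$W$, and is projective.

The image of $X$ in $W$ is the locus where the skew-symmetric matrix formed by
the first $\binom e2$ sections $s_k$ has rank at most $e-3$, and where the last
$r-3$ sections vanish. This locus is irreducible, of the expected dimension
$3$. By \cite{JLP,HT}, a skew-symmetric degeneracy locus of corank $3$ and of
the expected codimension has class $c_1c_2-c_3$, where the $c_i$ are the
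elementary symmetric functions of $x_1,\dots,x_e$. We have
$c_1c_2-c_3=\frac13((\sum x_i)^3-\sum x_i^3)$. So the push-forward of $[X]$ is a
positive rational multiple of $\theta\cap[W]$. The lemma follows from the
projection formula and Corollary~\ref{scalar}.
\end{proof}

The number $e$ in this lemma is independent of $W$. This gives enough
freedom to pass from real parameters to rational forms.

\begin{prop}\label{open}
Let $d_1(p),\dots,d_r(p)\in V_\R$ be affine functions of $p\in\R^k$, $k\ge0$,
with rational coefficients and with $d_1=d_2=d_3$. Suppose that they are nef
for all $p$ in an open set $\mathcal P$. Let $\Phi(p)$ be the cubic form
$\alpha\mapsto\int_W\alpha^3d_1(p)\cdots d_r(p)$, and let $\Omega$ be the set of
values taken by
\[\Psi:\GL(V_\R)\times\mathcal P\to\Sym^3V_\R^*,\qquad
(g,p)\mapsto\Phi(p)\circ g,\]
at the points where it is a submersion. Then $\Omega$ is open and stable under
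$\GL(V_\R)$, and every rational form in $\Omega$ is realized.
\end{prop}
\begin{proof}
Only the last assertion needs proof. Let $F\in\Omega$ be rational. Choose
ample classes $v_1,\dots,v_q\in V$ whose cubes form a basis of $\Sym^3V$. For
$\eps>0$ put $d_j'=d_j(p)+\eps A$; these classes are ample. For $t\in\R^q$ put
\[\theta=\tfrac13\Big(\big(\tfrac32d_1'+8\eps\textstyle\sum v_i\big)^3
-\tfrac38{d_1'}^3-\eps^3\sum(8+6t_i)v_i^3\Big)\,d_4'\cdots d_r',\]
and let $\Phi_\eps(p,t)$ be the form $\alpha\mapsto\int_W\alpha^3\theta$.

Suppose that $\eps$, $p$ and $t$ are rational, with $0<t_i<1$. By Lagrange's
theorem, $t_i=t_{i1}^2+\dots+t_{i4}^2$ with rational $t_{ij}$. Take for the
classes $x_1,\dots,x_e$ three copies of $d_1'/2$ and the $8q$ ample classes
$\eps(1\pm t_{ij})v_i$. Since $(1+u)^3+(1-u)^3=2+6u^2$, Lemma~\ref{pfaffian}
shows that $\Phi_\eps(p,t)$ is realized.

Let $t^\circ=(\frac12,\dots,\frac12)$. The form $\Phi_\eps(p,t^\circ)$ is
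polynomial in $(\eps,p)$, and equals $\Phi(p)$ at $\eps=0$. By the implicit
function theorem, for a small rational $\eps>0$ there is a point $(g_1,p_1)$ of
$\GL(V_\R)\times\mathcal P$ with $\Phi_\eps(p_1,t^\circ)\circ g_1=F$. Choose a
rational point $(g,p)$ close to it, and consider the equation
\[\Phi_\eps(p,t)=F\circ g^{-1}.\]
This is a system of $q$ linear equations for $t$, with rational coefficients.
It is non-singular at and near $(g_1,p_1)$, because \eqref{mixed} is
non-degenerate. Its solution is therefore rational and close to $t^\circ$.
Hence $F\circ g^{-1}$ is realized, and so is $F$.
\end{proof}

In the computations below we rescale $\int_W$ by a positive constant when
convenient. This does not change $\Omega$.

\subsection{Binary forms, and condition (d)}\label{binary}

The case $\rho=1$ follows from Corollary~\ref{scalar}. Let $\rho=2$. The index
condition says that $F$ is not a multiple of the cube of a linear form. If $F$
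has a double root, it is equivalent to the form $3x^2y$ of $\P^2\times\P^1$.

The remaining real forms make up two open orbits of $\GL_2(\R)$, with three
real roots and with one real root. By Proposition~\ref{open} with $k=0$, it is
enough to find one form $\Phi$ in each orbit. For the first, take
$W=\P^3\times\P^3$ and $d_1=(1,1)$. This gives $(x+y)(x^2+8xy+y^2)$.

For the second, let $W$ be the blow-up of $\P^7$ along a plane. Its weights are
$H$, $E$ and $H-E$, with multiplicities $3$, $1$ and $5$, and the relations are
$H^3E=(H-E)^5=0$. Take $d_1=2H-E$ and $d_4=H$. Then
$\Phi(xH-yE)=8x^3-3xy^2-y^3$, which has distinct roots, only one of them real.

Now let $F=ax^3+G(y,z)$ satisfy the index condition. As $F$ is not a cone,
$a\neq0$ and $G$ is not a multiple of a cube. Realize $a^{-1}G$, blow up a
point, and apply Corollary~\ref{scalar}. This realizes $F$.

\subsection{Smooth and nodal cubics}\label{irreducible}

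Let $V$ have basis $H,E_1,E_2$. Fix $s>0$ with $s^2$ rational, and put
\[Y_1=-E_1-E_2,\qquad Y_2=-E_1-(1+s^2)E_2.\]
Take the weights
\[H,\quad H+Y_1,\quad E_1,\quad E_2,\quad H+Y_2,\]
with multiplicities $3,4,1,1,4$. Let $A=hH+aY_1+bY_2$, with $a,b>0$ and
$h>a+(1+s^2)b$. The expressions of $A$ as a non-negative combination of the
five weights have coefficients
\[h-p-q,\quad p,\quad (p-a)+(q-b),\quad (p-a)+(1+s^2)(q-b),\quad q.\]
They form a pentagon in the $(p,q)$-plane, whose sides correspond to the five
weights in this cyclic order. Each pair of non-adjacent sides gives a
relation. So $W$ has dimension $10$, it satisfies the assumptions of
\S\ref{toric}, and its relations are
\begin{gather*}
H^3E_1=H^3E_2=0,\qquad (H+Y_1)^4(H+Y_2)^4=0,\\
E_2(H+Y_1)^4=E_1(H+Y_2)^4=0.
\end{gather*}
Normalize $\int_WH^{10}=1$. For real $\lambda_1,\lambda_2>1+s^2$, the classes
$D_i=\lambda_iH+Y_i$ are nef, as is $H$. Let $\Phi(\lambda_1,\lambda_2)$ be the
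form $\alpha\mapsto\int_W\alpha^3D_1^3D_2^3H$.

\begin{lemma}\label{family}
Put $k_i=3\lambda_i-4$ and $\Delta=\lambda_1^3\lambda_2^3$. In a real basis which
begins with $H$ and depends smoothly on $\lambda_1,\lambda_2$, the form
$\Delta^{-1}\Phi$ is \eqref{normal}, with
\[\sigma=-k_1\sqrt\Delta,\qquad\tau=-k_2\sqrt\Delta,\qquad
\gamma=\sigma s+\frac{\tau-\sigma}s.\]
In particular $\delta=\big(\sigma s-(\tau-\sigma)/s\big)^2$.
\end{lemma}
\begin{proof}
Products of three classes will refer to $\Phi$. The relations $H^3E_i=0$ give
$H^3=\Delta$ and $H^2E_i=0$. Together with the third relation, they give
\[HY_1Y_2=\int_WH^2Y_1^4Y_2^4=-\int_WH^{10}=-1.\]
Also $D_i^3(Y_i-k_iH)\equiv(H+Y_i)^4$ modulo $H^2$. So the last two relations
give
\[E_2(Y_1-k_1H)\alpha=E_1(Y_2-k_2H)\alpha=0\qquad\text{for all }\alpha.\]
In terms of $Y=Y_1$ and $Z=-sE_2$ we have $Y_2=Y+sZ$, and these equations read
\[Z(Y-k_1H)\alpha=0,\qquad(Z-sY)(Y+sZ-k_2H)\alpha=0.\]
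Taking $\alpha=H$, we get $HYZ=0$ and $HY^2=HZ^2=-1$. Taking $\alpha=Y$ and
$\alpha=Z$, we get
\[Y^2Z=0,\quad YZ^2=-k_1,\quad Y^3=-k_1-k_2,\quad Z^3=-k_1s+(k_1-k_2)/s.\]
The required basis is $H,\sqrt\Delta\,Y,\sqrt\Delta\,Z$.
\end{proof}

Let $\lambda_0>4/3$ be the root of $\lambda^3(3\lambda-4)=1$. The map
$(\lambda_1,\lambda_2)\mapsto(\sigma,\tau)$ does not depend on $s$, and sends
$(\lambda_0,\lambda_0)$ to $(-1,-1)$. It is a local diffeomorphism there, since
both partial derivatives of $\sigma\tau$ are positive, while those of
$\sigma/\tau$ have opposite signs. So for $s^2<1/3$ we may use $(\sigma,\tau)$ as
parameters, in a fixed neighbourhood of $(-1,-1)$. Equivalently, we may use
$S=1-\sigma\tau$ and $\tau-\sigma$, in a fixed neighbourhood of $(0,0)$.

\begin{lemma}\label{reach}
Let $S_0,T_0$ be real numbers, at least one of them positive. There are a
choice of $s$, a number $\eta>0$, and a point $(\sigma,\tau)$ of this
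neighbourhood, at which the form of Lemma~\textup{\ref{family}} has
$(S,T)=(\eta^2S_0,\eta^3T_0)$, and at which the Jacobian determinant
$\partial(S,T)/\partial(\sigma,\tau)$ is non-zero.
\end{lemma}
\begin{proof}
By hypothesis there is a rational $c>0$ with $T_0+4cS_0>0$. Put
\[s^2=c\eta,\qquad S=\eta^2S_0,\qquad\tau-\sigma=\eta u.\]
Then $\kappa^2-4=\eta^2(u^2-4S_0)$ and $\delta=\eta(c\sigma-u)^2/c$. Moreover
$\sigma=-1+O(\eta)$, and
$2-\kappa\tau=2-\kappa(\kappa+\eta u)/2=\eta u+O(\eta^2)$. By
Lemma~\ref{invariants}, $T/\eta^3$ extends to a smooth function of $(\eta,u)$
near $\eta=0$, where its value is
\[\frac{(c+u)^2(u^2-4S_0)}c+4S_0u=\frac{v^2-4S_0v}c-4cS_0,\qquad v=u(u+c).\]
The equation $v^2-4S_0v=c(T_0+4cS_0)$ has a simple positive root $v$. So at
$\eta=0$ the equation $T/\eta^3=T_0$ has a simple root $u>0$. It still has a
simple root for small rational $\eta>0$. Simplicity means that, with $s$ and
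$S$ fixed, the derivative of $T$ with respect to $\tau-\sigma$ is non-zero. This
is the assertion about the Jacobian.
\end{proof}

\begin{cor}\label{smooth}
Let $F$ be a rational ternary cubic with $S>0$ or $T>0$, which is irreducible
over $\C$. Then $F$ is realized.
\end{cor}
\begin{proof}
Apply Lemma~\ref{reach} to the invariants of $F$, and let $F'$ be the resulting
real form. The differentials $dS$ and $dT$ are independent at $F'$, and
$(S,T)\neq(0,0)$ there. So the discriminant has non-zero differential at $F'$,
and $F'$ cannot have two singular points. Thus $F'$, like $F$, is smooth, or
irreducible and nodal.

Such a real cubic has $9$ or $3$ smooth flexes, one of which is real. It is
therefore equivalent over $\R$ to a Weierstrass form $x^3+3y^2z+3axz^2+bz^3$,
whose invariants are fixed non-zero multiples of $a$ and $b$. For $\mu>0$, the
substitution $(y,z)\mapsto(y/\sqrt\mu,\mu z)$ replaces $(a,b)$ by
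$(\mu^2a,\mu^3b)$. Hence $F$ and $F'$ are equivalent over $\R$.

The stabilizer of $F'$ in $\SL_3$ is finite. So the tangent space to its
$\SL_3(\R)$-orbit has dimension $8$, and is the common kernel of $dS$ and $dT$.
By Lemma~\ref{reach}, the parameters $\sigma,\tau$ supply the two remaining
directions. Thus $F\in\Omega$, and Proposition~\ref{open} applies.
\end{proof}

\subsection{Cubics near a triangle}

\begin{lemma}\label{triangle}
Every rational cubic which is equivalent over $\R$ to $x(ax^2+yz)$, for some
$a\in\R$, is realized.
\end{lemma}
\begin{proof}
The form $xyz$ lies in the closure of the orbit of $x(ax^2+yz)$. So it suffices
to find a family as in Proposition~\ref{open} with $xyz\in\Omega$.

Let $V$ have basis $e_1,e_2,e_3$, and put $b_i=e_j+e_k$ for
$\{i,j,k\}=\{1,2,3\}$. For rational $0<t<1/2$, take the weights $e_i$ with
multiplicity $4$, and $e_i-tb_i$ with multiplicity $1$. A class with positive
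coordinates lies in the cone generated by a set of weights exactly when that
set contains $e_i$ or $e_i-tb_i$ for each $i$. So $\widehat W=(\A^5\setminus0)^3$,
classes with positive coordinates are ample, and the relations are
\[e_i^5=tb_ie_i^4\qquad(i=1,2,3).\]
For $t$ near $0$, including $t=0$, the monomials with all exponents at most $4$
form a basis of the algebra with these relations. Its structure constants are
rational functions of $t$, regular at $0$. Normalize $\int_We_1^4e_2^4e_3^4=1$.

For $\mu_1,\mu_2,\mu_3>0$ put $D_i=e_i+t\mu_ib_i$, and let $\Phi(\mu)$ be the form
$\alpha\mapsto\int_W\alpha^3D_1^3D_2^3D_3^3$. The relations give
\begin{align*}
e_i^2D_i^3&=t(1+3\mu_i)\,e_i^4b_i+O(t^2),\\
e_i^3D_i^3&=t^2(1+3\mu_i+3\mu_i^2)\,e_i^4b_i^2+O(t^3).
\end{align*}
Hence the trilinear form of $\Phi$ has $e_1e_2e_3=1+O(t)$, and for $j\ne i$,
\[e_i^2e_j=t(1+3\mu_i)+O(t^2),\qquad e_i^3=2t^2(1+3\mu_i+3\mu_i^2)+O(t^3).\]

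If a real form is close to $6x_1x_2x_3$, its restriction to the plane $x_i=1$
has a unique critical point near $e_i$. Let $c_i$ be the critical value. It is a
smooth function of the form, and it vanishes exactly when the curve has a
singular point near $e_i$. For $\Phi(\mu)$, the other two coordinates of the
critical point are $-t(1+3\mu_i)/2+O(t^2)$. So
\[t^{-2}c_i=2(1+3\mu_i+3\mu_i^2)-\tfrac32(1+3\mu_i)^2+O(t)
=\tfrac12(1-6\mu_i-15\mu_i^2)+O(t),\]
and this is smooth in $(t,\mu)$. The polynomial $1-6\mu-15\mu^2$ has a simple
positive root. Hence for small rational $t>0$ there is a point $\mu$ with
$c_1=c_2=c_3=0$ and $\det(\partial c_i/\partial\mu_j)\ne0$.

At this point $\Phi(\mu)$ has three independent real singular points, so it is
equivalent over $\R$ to $xyz$. Its orbit has codimension $3$, and the $c_i$
vanish along the orbit near $\Phi(\mu)$. So $\Psi$ is a submersion at $(1,\mu)$.
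\end{proof}

\subsection{The remaining cases}

Suppose that $F$ is reducible over $\C$, and that $(S,T)\ne(0,0)$. Then $F$ is
equivalent over $\R$ to $x(ax^2-q(y,z))$, with $q$ non-degenerate. If $q$ is
indefinite, Lemma~\ref{triangle} applies. Otherwise we may take $q$ positive
definite. A point as in the index condition then has $x\ge0$ and $F>0$, which
forces $a>0$. So the conic is irreducible, the linear factor is rational, and
up to a scalar $F$ is equivalent over $\Q$ to
\[x^3-3x(by^2+b'z^2),\qquad b,b'\in\Q_{>0}.\]

Choose a rational number $a_1=a_2$ close to $\sqrt{3b}$, and put
$a_3=2a_1b/(a_1^2-b)$. Then $a_3$ is also close to $\sqrt{3b}$, and
$a_1a_2a_3=b(a_1+a_2+a_3)$. Choose $a_1',a_2',a_3'$ in the same way for $b'$. After
rescaling the two triples, we may assume that they consist of integers, that
they have the same sum $d$, and that every entry is less than $d/2$. Then
$a_1a_2a_3/d$ and $a_1'a_2'a_3'/d$ agree with $b$ and $b'$ up to squares.

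Let $C,C'\subset\P^4$ be disjoint smooth complete intersection curves with these
multidegrees. The ideal sheaf of $C\cup C'$ is generated in degrees less than
$d$. So a general hypersurface $Y$ of degree $d$ containing both curves is
smooth. By the choice of $d$, the normal bundles of $C$ and $C'$ in $Y$ have
degree $0$. The blow-up of $Y$ along $C\cup C'$ therefore realizes
\[dx^3-3x(a_1a_2a_3\,y^2+a_1'a_2'a_3'\,z^2),\]
and $F$ is realized by Corollary~\ref{scalar}. With Corollary~\ref{smooth}, this
settles conditions (a) and (b).

Finally, suppose that $S=T=0$. If the curve is cuspidal, then its cusp and its
flex are rational. So $F$ is equivalent over $\Q$ to $ax^3+by^2z$, which was
treated in \S\ref{binary}. If the curve is a conic with a tangent line, then $F$
is equivalent over $\Q$ to a multiple of $x(xz-y^2)$. So it suffices to realize
one form of this type. A general divisor of bidegree $(1,3)$ in $\P^1\times\P^3$
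has intersection form $x^3+9x^2z$. A smooth conic in a smooth fibre over $\P^1$
has normal bundle of degree $0$. Blowing it up, we obtain $x(x^2+9xz-6y^2)$, as
required. This completes the proof of Theorem~\ref{sufficiency}, and with it
that of Theorem~\ref{main}.

\section{Application to the curvature of the K\"ahler cone}

On a compact K\"ahler threefold, the K\"ahler classes $H$ with $H^3=1$ form a
Riemannian manifold $\mathcal K_1$, with metric
$(\alpha,\beta)\mapsto-H\alpha\beta$. Wilson \cite{W1} asked for which threefolds
its sectional curvatures lie between $-3$ and $0$, and conjectured that they do
for Calabi--Yau threefolds. The family of \S\ref{irreducible} shows that there
is no lower bound valid for all threefolds.

\begin{cor}
For every real number $C$ there is a simply connected smooth projective
threefold with $b_2=h^{1,1}=3$ such that $\mathcal K_1$ has curvature less than
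$-C$ at some point.
\end{cor}
\begin{proof}
By Wilson's formula (\cite{W1}, Theorem~5.1; see also \cite{To}, \S3), the
curvature associated with \eqref{normal} at the point $(1,0,0)$ is
$(S-9)/4=-2-\sigma\tau/4$. In Lemma~\ref{family}, take $\lambda_1=\lambda_2$
rational, and so large that this number is less than $-C$. For small rational
$\eps>0$, the proof of Proposition~\ref{open} gives a threefold, finite over $W$,
whose form is a positive multiple of $\Phi_\eps(\lambda,t^\circ)$. The class
$H+\eps A$ is ample on it. As $\eps\to0$, the curvature at the corresponding point
of $\mathcal K_1$ tends to $-2-\sigma\tau/4$.
\end{proof}

\section{A refinement: compact K\"ahler threefolds}

When the whole of $\HH^2$ is taken into account, one more family of forms
appears. Here we make no claim about the fundamental group.

\begin{thm}\label{kahler}
A rational cubic form $F$ in at most three variables is the cup form on
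$\HH^2(X,\Q)$ of a compact K\"ahler threefold $X$ if and only if it is one of the
intersection forms described in Theorem~\textup{\ref{main}}, or the product of a
non-zero linear form and a definite ternary quadratic form. In both cases $X$
can be chosen projective.
\end{thm}
\begin{proof}
Let $b_2(X)\le3$. If $h^{2,0}=0$, then $X$ is projective and
$\HH^2(X,\Q)=\NS(X)_\Q$, so Theorem~\ref{main} applies. Otherwise
$h^{2,0}=h^{1,1}=1$. By Hodge types and the Hodge--Riemann relations, $F$ is then
equivalent over $\R$ to $x(x^2+y^2+z^2)$. Its linear factor is unique, hence
rational.

Conversely, by Theorem~\ref{main} and Corollary~\ref{scalar}, it remains to
obtain the forms
\[F=x^3+3cx(y^2+dz^2),\]
where $c\in\Q_{>0}$ and $d$ is a square-free positive integer. We use the
Godeaux--Serre construction \cite{Se} on a quotient of an abelian variety.

By a theorem of Benard and Fields \cite{Be,Fi}, every quaternion algebra over
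$\Q$ is Brauer equivalent to a simple factor, with centre $\Q$, of the rational
group algebra of a finite group. Choose such a factor, of degree $n_0$, for the
algebra $(-d,c)$. Let $\ell\ge5$ be a prime which does not divide $n_0$ and is
inert in $\Q(\sqrt{-d})$. The cyclic algebra $(\Q(\zeta_\ell)/\Q,-1)$ has degree
$\ell-1$, and is spanned by a finite group. It is ramified at $\infty$ and at no
finite prime other than $\ell$, hence exactly at $\ell$ and $\infty$.

Put $N_0=n_0(\ell-1)$. Choose a large prime $p$ with
$\ell p\equiv-1\pmod{8dN_0}$, and write $N=\ell p+1=N_0m$, with $m\ge4$. The
algebra $(-d,-\ell p)$ is ramified at $\ell$ and $\infty$, and is split at all
other primes, except possibly $p$. By reciprocity it is split at $p$ as well. So
it is Brauer equivalent to the cyclic algebra above.

Take the tensor product of our two algebras with the matrix algebra of the
standard representation of $\mathfrak S_{m+1}$. It is spanned by a finite group
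$\Gamma$. Its simple module $M$ has dimension $2N$ over $\Q$, and the ring of
$\Gamma$-endomorphisms of $M$ is the definite quaternion algebra
$B=(-d,-c\ell p)$. Let $i,j\in B$ satisfy $i^2=-d$, $j^2=-c(N-1)$ and $ij=-ji$.

Let $J$ be the quotient of $M_\R$ by a $\Gamma$-stable lattice in $M$, with the
complex structure $i/\sqrt d$. Fix a $\Gamma$-invariant rational inner product on
$M$. Its adjoint involution on $B$ is positive, hence is quaternion conjugation.
So $\HH^2(J,\Q)^\Gamma$ consists of the forms $\omega_a(u,v)=\langle au,v\rangle$,
where $a=xi+yj+zij$ is a pure quaternion. The class $\omega_i$ is a polarization.
For real $a$ with $a^2=-1$, the form $\omega_a$ is the K\"ahler form of the given
metric for the complex structure $a$. These $a$ form a sphere, so $\omega_a^N$ is
the same for all of them. Thus in general $\omega_a^N$ is a constant multiple of
\[\big(dx^2+c(N-1)(y^2+dz^2)\big)^{N/2}.\]
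Differentiating $N-3$ times in $x$, we find that $\omega_a^3\omega_i^{N-3}$ is a
non-zero multiple of $x^3+3(c/d)x(y^2+dz^2)$. The substitution
$(y,z)\mapsto(dz,y)$ turns this into $F$.

A non-trivial element of $\Gamma$ acts on the tangent space of $J$ as a tensor
product $g\otimes g'$ on $\C^{N_0}\otimes\C^m$, where $g'$ is either the identity
or not a scalar. Its fixed locus has codimension at least $m$ in the first case,
and at least $N_0$ in the second. So $\Gamma$ acts freely outside codimension $4$.

Let $X\subset J/\Gamma$ be the intersection of $N-3$ general very ample divisors
whose pull-backs are proportional to $\omega_i$. Its inverse image in $J$ is a
smooth complete intersection of ample divisors, on which $\Gamma$ acts freely.
So $X$ is smooth, and the Lefschetz hyperplane theorem gives
$\HH^2(X,\Q)=\HH^2(J,\Q)^\Gamma$. The cup form of $X$ is a non-zero rational
multiple of $F$, and Corollary~\ref{scalar} finishes the proof.
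\end{proof}

\end{document}
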